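\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\X{\mathfrak X}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\SL{\operatorname{SL}}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\title[Uniqueness in arbitrary complexity]{Theorems of Delzant and Knop type in arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group with no simple factor of type $G_2$.
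We prove that the algebra of $U$-invariants of a smooth polarized projective
$G$-variety, together with the discriminant divisors of its reduced spaces,
determines its equivariant diffeomorphism type. For a generic polarization these
data determine the underlying Hamiltonian manifold. No restriction is imposed on
the complexity of the action. We also prove a uniqueness theorem for smooth affine
$G$-varieties.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$, and varieties are irreducible. Let $G$ be a connected reductive
group, $B=TU$ a Borel subgroup, and $K$ a maximal compact subgroup such that
$K\cap T$ is a maximal torus of $K$.

We consider $G$-varieties of two kinds. If $X$ is smooth and affine, put $A=\C[X]$.
If $X$ is smooth and projective, and is {\it polarized} by an ample linearized line
bundle $L$, put $A=\bigoplus_{n\geqslant 0}H^0(X,L^n)$. In the second case the degree
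$n$ is counted as a part of the weight, and $L$ makes $X$ a Hamiltonian $K$-manifold,
well defined up to isomorphism.

The highest vectors of $A$ span the algebra $R=A^U=\bigoplus_\lambda R_\lambda$. It
carries only an action of a torus, and it is the algebraic counterpart of the symplectic
implosion of $X$, see \cite{GJS}. A weight $\lambda$ of $R$ (of positive degree, if $X$
is projective) defines the {\it reduced space}
$$Q_\lambda=\Proj\bigoplus_{n\geqslant 0}R_{n\lambda}.$$
This is a GIT quotient of the product of $X$ and a flag variety. Its points
correspond to closed semistable orbits, and the orbits with the smallest stabilizer
form the open {\it principal stratum}. We call the union of the codimension one
components of the complement of this stratum the {\it discriminant} of $Q_\lambda$.

\begin{defi}\label{def:equiv}
Two smooth affine, or two smooth polarized projective, $G$-varieties are
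{\it $U$-equivalent} if there is a weight preserving isomorphism of their algebras of
$U$-invariants that identifies the discriminants of all reduced spaces.
\end{defi}

We call a polarization $L$ {\it generic} if every wall of the Weyl chamber that meets
its moment polytope also meets the moment polytope of $L+\varepsilon N$, for every
$N\in\Pic(X)$ and all small rational $\varepsilon$. The ample classes whose polytope
meets a given wall form a convex cone. So the nongeneric classes lie on the boundaries
of finitely many convex cones, and there are none if $\Pic(X)\cong\Z$.

Here are our results. In both of them $G$ has no simple factor of type $G_2$.

\begin{Thm}\label{Thm:1}
Let $(X_1,L_1),(X_2,L_2)$ be $U$-equivalent smooth polarized projective $G$-varieties.
\begin{enumerate}
\item If $L_1$ is generic, then $X_1$ and $X_2$ are isomorphic as Hamiltonian
$K$-manifolds.
\item In general, they become isomorphic after arbitrarily small perturbations of
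$L_1,L_2$. In particular, $X_1$ and $X_2$ are $K$-equivariantly diffeomorphic, in such a
way that their K\"ahler forms are joined by a path of invariant symplectic forms.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{Thm:2}
Let $X_1,X_2$ be $U$-equivalent smooth affine $G$-varieties. Suppose that $\Pic(X_1)$ is
a torsion group and that all units of $\C[X_1]^G$ are constant. Then $X_1$ and $X_2$ are
$G$-isomorphic.
\end{Thm}

For a spherical variety each $Q_\lambda$ is a point, so the condition on discriminants is
void, and $R$ is the algebra of the weight monoid. In this case Theorem \ref{Thm:2}, with
no assumption on $G$ or on the Picard group, is the Knop conjecture proved by Losev,
\cite{Losev}. The spherical case of Theorem \ref{Thm:1} is contained in the Delzant
conjecture, which Knop, \cite{Knop11}, deduced from Losev's theorem. Thus Theorem
\ref{Thm:1} is an analog of the Delzant conjecture for projective manifolds of any
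complexity. Earlier classifications beyond the multiplicity free case include those of
Karshon and Tolman, \cite{KT}, for tori, and of Chiang, \cite{Chiang}, for
$\operatorname{SU}_2$ and $\operatorname{SO}_3$, both in complexity one.

The varieties in Theorem \ref{Thm:1} need not be $G$-isomorphic. For example, the
$\SL_2$-variety $(\P^1)^n$, $n\geqslant 2$, polarized by $\mathcal O(n,1,\ldots,1)$ is
$U$-equivalent to its horospherical contraction, which is smooth. For $n=2$ this kind of
nonuniqueness was observed by Woodward, \cite{Woodward}.

Losev conjectured (\cite{Losev_survey}, Conjecture 1) that a smooth affine $G$-variety is
determined by $R$ alone. Two examples for $G=\SL_2$ show that this is false and explain
the hypotheses of Theorem \ref{Thm:2}. First, $G\times\C$ and the space of $2\times 2$
matrices both have $R=\C[z,x,y]$, with generators of weights $0,1,1$. They are
distinguished by the discriminant of $Q_0$. Second, let $\mathcal V$ be a nontrivial
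vector bundle on a smooth affine variety such that $\mathcal V\oplus\mathcal O$ is
trivial, for instance, the kernel of $(x_1,x_2,x_3)$ on the quadric $\sum x_iy_i=1$ in
$\C^6$. Let $T$ act on its fibers with weight $2$. For $X=G*_T\mathcal V$ all
discriminants are empty and $R$ is the symmetric algebra of
$\mathcal V^*\oplus\mathcal O$. So $X$ is $U$-equivalent to the variety obtained from the
trivial bundle. They are not isomorphic, since the normal bundle of $GX^T$ restricts to
$\mathcal V$ on the components of $X^T$. Here $\Pic(X)$ is not torsion.

We do not know whether the discriminants or the genericity are needed in Theorem
\ref{Thm:1}(1). Type $G_2$ is excluded because the proof of Proposition
\ref{Prop:structure} does not cover its spherical root $\alpha_1+\alpha_2$.

The proofs use the multiplication laws of Popov, \cite{Popov}, and Alexeev and Brion,
\cite{AB}, and the list of their first order deformations found in the multiplicity free
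case by Avdeev and Cupit-Foutou, \cite{ACF}. The induction over Levi subgroups is
modelled on \cite{Losev}, and our contracted divisors play a role similar to that of the
hidden divisors there.

The paper is organized as follows. Section \ref{S:notation} fixes notation and Section
\ref{S:laws} collects facts on multiplication laws. In Section \ref{S:roots} we divide the
simple roots into four types, state Theorems \ref{Thm:local} and \ref{Thm:glue}, and
deduce the main results from them. Roughly, Theorem \ref{Thm:local} says that the laws of
$U$-equivalent varieties agree on every Levi subgroup visible from the moment polytope.
It is proved in Sections \ref{S:tangent} and \ref{S:equality}. Theorem \ref{Thm:glue} says
that the Hamiltonian manifold does not depend on the rest of the law. It is proved in
Section \ref{S:hamiltonian}.

\section{Notation, terminology and conventions}\label{S:notation}
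Passing to a finite cover, we assume that $G$ is the product of a torus and a simply
connected semisimple group. When we deal with the algebra $A$ of a projective variety, we
add to $G$, $B$ and $T$ the factor $\C^\times$ that defines the degree. Simple roots are
numbered as in Bourbaki. A {\it homogeneous} element is a nonzero $T$-eigenvector, and
$|a|$ denotes its weight.

In the affine case we call all weights of $R$ {\it relevant}, and in the projective case
those of positive degree. Thus $\Spec A_f$ is smooth if $f\in R$ has relevant weight. A
set of simple roots is {\it relevant} if it is orthogonal to some relevant weight.

\begin{longtable}{p{2.6cm} p{9.4cm}}
$\Pi$& the set of simple roots.\\
$\Pi_\lambda$& $=\{\alpha\in\Pi\mid\langle\lambda,\alpha^\vee\rangle=0\}$.\\
$\Supp\gamma$& the set of simple roots occurring in $\gamma\in\Z\Pi$.\\
$P_I,M_I,U_I$& the standard parabolic subgroup attached to $I\subset\Pi$, its Levi
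subgroup containing $T$, and its unipotent radical.\\
$e_\beta$& a root vector of weight $\beta$.\\
$V(\lambda),v_\lambda$& the simple $G$-module with highest weight $\lambda$, and its
highest vector.\\
$\Gamma,\X$& the monoid of weights of $R$, and the lattice it spans.\\
$\Pi^a$& the set of simple roots orthogonal to $\X$.\\
$R^I$& the sum of all $R_\lambda$ with $I\subset\Pi_\lambda$.\\
$Y$& $=\Spec R$.\\
$Y^\alpha$& $=\Spec R^\alpha$. This is both the quotient of $Y$ by $\alpha^\vee$ and the
fixed locus of $\alpha^\vee$ in $Y$.\\
$d_\alpha$& the codimension of $Y^\alpha$ in $Y$.
\end{longtable}

\section{Multiplication laws}\label{S:laws}
Let $R$ be a finitely generated normal domain graded by dominant weights. Put
$A=\bigoplus_\lambda R_\lambda\otimes V(\lambda)$ and identify $A^U$ with $R$. A {\it law}
on $R$ is a $G$-equivariant commutative associative multiplication $m$ on $A$ extending
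that of $R$. Every law makes $A$ a finitely generated normal domain, see \cite{Popov}.

We have $m=\sum_{\delta\in\Z_{\geqslant0}\Pi}m_\delta$, where $m_\delta$ maps the isotypic
components of types $\lambda,\mu$ to the one of type $\lambda+\mu-\delta$. A nonzero
$\delta$ with $m_\delta\neq0$ is a {\it tail}. Tails are defined in the same way for any
algebra with a rational $G$-action. The term $m_0$ is itself a law, and it depends only on
$R$. For $c\in\C^\Pi$ the sum $c\cdot m=\sum c^\delta m_\delta$ is a law. If
$c\in(\C^\times)^\Pi$, it defines an isomorphic $G$-algebra, and we call it a
{\it rescaling} of $m$.

\begin{Prop}[\cite{Knop96}, Theorem 1.3]\label{Prop:Knop}
The tails of an affine $G$-variety span a simplicial cone.
\end{Prop}

Let $I\subset\Pi$. The subalgebra $A^{U_I}$ defines a law on $R$ for the group $M_I$. The
restriction of $m_\delta$ to $A^{U_I}$ vanishes unless $\Supp\delta\subset I$. If
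$\Supp\delta\subset I$, then this restriction determines $m_\delta$, because the highest
vectors of weight $\lambda+\mu-\delta$ in $V(\lambda)\otimes V(\mu)$ lie in
$V(\lambda)^{U_I}\otimes V(\mu)^{U_I}$.

For homogeneous $f\in R_\lambda$ and $I=\Pi_\lambda$, the local structure theorem
(\cite{BLV}, see also \cite{Losev}, Theorem 5.1) gives a $P_I$-isomorphism
\begin{equation}\label{eq:LST}
\Spec A_f\cong U_I\times Z_f,\qquad Z_f:=\Spec (A^{U_I})_f.
\end{equation}
The quotient $Q_f:=Z_f\quo M_I$ is the open subset $\{f\neq0\}$ of $Q_\lambda$. Its
preimage in the semistable locus of $\Spec A\times G/P_I$ is $G*_{M_I}Z_f$. So the
principal stratum of $Q_\lambda$ meets $Q_f$ in the principal stratum for the action of
$M_I$ on $Z_f$.

We need the following consequences of the Luna slice theorem.

\begin{Lem}\label{Lem:Luna}
Let $M$ be reductive and $Z$ a smooth affine $M$-variety.
\begin{enumerate}
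\item The scheme-theoretic fibers of $Z\to Z\quo M$ over the principal stratum are
$M$-isomorphic to each other, and to no other fiber.
\item Suppose $Z$ is the zero fiber of a flat invariant morphism $\tau:\mathcal Z\to\C$,
where $\mathcal Z$ is an affine $M$-variety. Near any point of $Z\quo M$ there is a local
analytic isomorphism $\mathcal Z\quo M\cong Z\quo M\times\C$ such that the fiber of
$\mathcal Z$ over $(q,\tau)$ is $M$-isomorphic to the fiber of $Z$ over $q$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1) see \cite{Luna}. In (2), take $z\in Z$ with closed orbit, stabilizer $H$ and slice
module $V$. The morphism $\tau$ is smooth at $z$. So the slice module of $\mathcal Z$ is
$V\oplus\C$, and the \'etale map from a slice to it can be chosen with last coordinate
$\tau$. Now apply the slice theorem.
\end{proof}

\begin{defi}
A {\it cocycle of weight} $\gamma\neq0$ is a $G$-equivariant symmetric map
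$c:A\otimes A\to A$ that lowers highest weights by $\gamma$, as above, and such that
$m_0+\epsilon c$ is associative modulo $\epsilon^2$. We call $\gamma$ a {\it tangent
weight} of $R$ if there is a nonzero cocycle of weight $\gamma$.
\end{defi}

\begin{Lem}\label{Lem:order}
Let $m,m'$ be laws on $R$, and $I\subset\Pi$.
\begin{enumerate}
\item If a tail $\gamma$ is not a sum of two tails, then $m_\gamma$ is a cocycle. Hence
every tail is a sum of tails that are tangent weights.
\item If $m_\gamma=m'_\gamma$ for all tangent weights $\gamma$ supported in $I$, then
$m_\delta=m'_\delta$ for all $\delta$ supported in $I$.
\end{enumerate}
\end{Lem}
\begin{proof}
The component of weight $\gamma$ of the associativity equation is the cocycle equation
for $m_\gamma$, up to terms composed of $m_\delta$ and $m_{\gamma-\delta}$ with
$\delta\neq0,\gamma$. This gives (1). It also shows that $m_\delta-m'_\delta$ is a cocycle
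if $\delta$ is minimal with $m_\delta\neq m'_\delta$, which gives (2).
\end{proof}

\section{Simple roots and contracted divisors}\label{S:roots}
From now on $X_1,X_2$ are smooth $G$-varieties, both affine or both polarized projective,
whose algebras of $U$-invariants are identified with $R$. They define two laws $m_1,m_2$
with components $m_{i,\delta}$.

Let $\alpha\in\Pi$ and let $k$ be an algebraic closure of $\Frac R^\alpha$. The derived
group of $M_\alpha$ is $\SL_2$, and its invariants in $A^{U_\alpha}$ form the algebra
$R^\alpha$. For a given law put
$$W_\alpha=\Spec(A^{U_\alpha}\otimes_{R^\alpha}k).$$
This is a normal affine $\SL_2$-variety over $k$ with no nonconstant invariants. Its
algebra of highest vectors is $R\otimes_{R^\alpha}k$, of dimension $d_\alpha$.

\begin{defi}
We say that $\alpha$ is {\it trivial} if $d_\alpha=0$, that is, $\alpha\in\Pi^a$, and
{\it divisorial} if $d_\alpha=1$. If $d_\alpha\geqslant2$, we say that $\alpha$ is
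{\it free} when $W_\alpha$ is a single orbit for at least one of $m_1,m_2$, and
{\it special} otherwise.
\end{defi}

A cocycle $c$ of weight $\alpha$ is determined by its {\it bracket}
$$\{a,b\}=\langle|a|,\alpha^\vee\rangle\, c(a,e_{-\alpha}b)-
\langle|b|,\alpha^\vee\rangle\, c(e_{-\alpha}a,b),\qquad a,b\in R.$$
Since $\alpha^\vee$ and $e_{-\alpha}$ act by derivations of $m_0+\epsilon c$, the bracket
is a skew $R^\alpha$-bilinear biderivation of $R$ of weight $-\alpha$.

\begin{Lem}\label{Lem:div}
If $d_\alpha\leqslant1$, then $\alpha$ is not a tangent weight. If $\alpha$ is divisorial,
there is a homogeneous $u\in R$ such that every homogeneous $s\in\Frac R$ has order
$\langle|s|,\alpha^\vee\rangle/\langle|u|,\alpha^\vee\rangle$ along $Y^\alpha$. When this
order is zero, $s\in\Frac R^\alpha$.
\end{Lem}
\begin{proof}
A skew biderivation vanishes in relative dimension at most one. Next, take a homogeneous
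$u\in R$ of order one along $Y^\alpha$. Then $s=u^na/b$, where $a,b\in R$ are homogeneous
and do not vanish on $Y^\alpha$. The last condition means that $a,b\in R^\alpha$.
\end{proof}

\begin{Lem}\label{Lem:free}
Let $\alpha$ be free.
\begin{enumerate}
\item Any two cocycles of weight $\alpha$ are proportional over $\Frac R^\alpha$.
\item If $\beta\in\Pi\setminus\{\alpha\}$ and $R^\alpha\subset R^\beta$, then
$\beta\in\Pi^a$.
\item Let $s\in\Frac R$ be homogeneous, and suppose that all its polar divisors have the
form $Y^\beta$. Then $\langle|s|,\alpha^\vee\rangle\geqslant0$, and equality implies
$s\in\Frac R^\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
For one of the laws $W_\alpha=\SL_2/H$, and $H$ is finite because $d_\alpha\geqslant2$. So
$R\otimes_{R^\alpha}k=k[x,y]^H$, graded by $\alpha^\vee$ in the usual way. The bracket of
this law is a nonzero multiple of the Jacobian. Since $H$ acts freely outside the origin,
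derivations and biderivations of $k[x,y]^H$ lift to $k[x,y]$. Every bracket has degree
$-2$, so it is a $k$-multiple of the Jacobian. This proves (1).

In (2), $\beta^\vee$ defines a nonnegative grading of the $k$-algebra $k[x,y]^H$. It lifts
to a $\Q$-grading of $k[x,y]$ in which, after a linear change, $x,y$ have degrees
$p,q\geqslant0$. The Jacobian has degree $-p-q$, while the bracket has degree
$-\langle\alpha,\beta^\vee\rangle\geqslant0$. Hence $p=q=0$.

Finally, $Y^\beta$ dominates the quotient $Y^\alpha$ only if $R^\alpha\subset R^\beta$. So,
by (2), no polar divisor of $s$ dominates $Y^\alpha$. Therefore
$s\in R\otimes_{R^\alpha}\Frac R^\alpha$, and (3) follows.
\end{proof}

We call a $B$-stable prime divisor of $\Spec A$ {\it contracted} if its image in $Y$ has
codimension at least two. In the projective case we also regard it as a divisor on $X$.

\begin{Lem}\label{Lem:Krull}
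A $U$-invariant rational function on $\Spec A$ whose polar divisors are all contracted
lies in $R$.
\end{Lem}
\begin{proof}
We have $(\Frac A)^U=\Frac R$. The prime divisors of $\Spec A$ induce valuations of this
field, and $R$ is the intersection of their rings. Such a family contains all essential
valuations of $R$ (\cite{Matsumura}, Theorem 12.3). So every prime divisor of $Y$ is
dominated by a prime divisor of $\Spec A$, and our function has no poles on $Y$.
\end{proof}

\begin{Prop}\label{Prop:contracted}
Fix one of the two laws. If $d_\alpha\leqslant1$ or $W_\alpha$ is a single orbit, then
$P_\alpha$ moves no contracted divisor. Otherwise it moves exactly one contracted divisor
$D$. In the projective case the $B$-weight $\eta$ of the canonical section of
$\mathcal O(D)$ satisfies $\langle\eta,\alpha^\vee\rangle=1$.
\end{Prop}
\begin{proof}
Write $W=W_\alpha$ and $B'=B\cap\SL_2$.

{\it Step 1.} The field of $U_\alpha$-invariants is $\Frac A^{U_\alpha}$, and
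$U_\alpha$-orbits in $\Spec A$ are closed. So over a dense $M_\alpha$-stable open subset
the morphism $\Spec A\to\Spec A^{U_\alpha}$ is smooth and its fibers are single orbits.
A $B$-stable divisor moved by $P_\alpha$ meets the preimage of this subset and dominates
$Y^\alpha$. Thus these divisors correspond to the $T$-stable Galois orbits of $B'$-stable
prime divisors of $W$ moved by $\SL_2$. The correspondence preserves the codimension of
the image in the spectrum of the algebra of highest vectors.

Let $\mathcal N\subset W$ be the zero set of all highest vectors of positive weight. By
(\ref{eq:LST}), the image of a $B'$-stable divisor of $W$ has codimension at least two
if and only if $d_\alpha\geqslant2$ and the divisor lies in $\mathcal N$.

{\it Step 2.} Evaluation at a highest vector $v\in k^2$ identifies
$k[W\times k^2]^{\SL_2}$ with the algebra of highest vectors of $k[W]$. So
$w\in\mathcal N$ if and only if the orbit closure of $(w,v)$ meets $W\times\{0\}$. By the
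Hilbert--Mumford criterion,
$$\mathcal N=\{w\in W\mid\lim_{t\to0}\alpha^\vee(t)w\text{ exists}\}.$$
This set is empty if $W=\SL_2/H$ with $H$ finite.

Suppose that $W$ differs from its unique closed orbit $O$. By the same criterion every
orbit in $W\setminus O$ meets $\mathcal N$. If $w\in\mathcal N\cap g\mathcal N$ with
$g\notin B'$, then $w$ has limits in both directions under the torus $B'\cap gB'g^{-1}$. So
$w$ is fixed by a maximal torus, and hence $w\in O$. Therefore the proper morphism
$\SL_2*_{B'}\mathcal N\to W$ is bijective over $W\setminus O$. As $W$ is normal, it is an
isomorphism there. So $\mathcal N\setminus O$ is a prime divisor, and it is a reduced
fiber of an equivariant morphism $W\setminus O\to\P^1$. Its closure is the only divisor in
$\mathcal N$ moved by $\SL_2$. Being unique, it is stable under $T$ and the Galois group.

{\it Step 3.} For a general point $x$, the canonical section of $\mathcal O(D)$ pulls back
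under $g\mapsto gx$ to a $B'$-semiinvariant function on $\SL_2$, that is, to a binary form
of degree $\langle\eta,\alpha^\vee\rangle$. By Step 2 this form has exactly one zero on
$\P^1$, and the zero is simple.
\end{proof}

The main results rest on the next two theorems.

\begin{Thm}\label{Thm:local}
Suppose that $G$ has no simple factor of type $G_2$, that all units of $R_0$ are constant,
and that $X_1,X_2$ have the same discriminants. Then, after a rescaling of $m_1$, we have
$m_{1,\delta}=m_{2,\delta}$ whenever $\Supp\delta$ is relevant and contains no special
root.
\end{Thm}

\begin{Thm}\label{Thm:glue}
Suppose that $X_1,X_2$ are projective and that $m_{1,\delta}=m_{2,\delta}$ whenever
$\Supp\delta$ is relevant. Then $X_1,X_2$ are isomorphic as Hamiltonian $K$-manifolds.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{Thm:1}, \ref{Thm:2} assuming Theorems
\ref{Thm:local}, \ref{Thm:glue}]
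Consider first Theorem \ref{Thm:2}. If a multiple of a contracted divisor of $X_1$ were the
divisor of a function $h$, then $1/h$ would contradict Lemma \ref{Lem:Krull}. So $X_1$ has
no contracted divisors, and by Proposition \ref{Prop:contracted} there are no special
roots. The set $\Pi$ is relevant, so Theorem \ref{Thm:local} gives $m_1=m_2$.

Now let $X_1,X_2$ be projective, and rescale $m_1$ as in Theorem \ref{Thm:local}. A free
root $\alpha$ is relevant, for otherwise $W_\alpha$ would be a cone with a fixed vertex.
Hence $W_\alpha$ is a single orbit for both laws.

Let $D_i$ be the sum of the contracted divisors of $X_i$ that are not $G$-stable, and let
$x_i$ be the canonical section of $\mathcal O(D_i)$. By Proposition \ref{Prop:contracted},
for suitable linearizations $x_1$ and $x_2$ have the same weight, namely the sum of the
fundamental weights attached to the special roots. For $N\gg0$ the bundles
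$L_i'=L_i^N(D_i)$ are ample, and Lemma \ref{Lem:Krull} gives
$$H^0(X_i,L_i'^{\,n})^U=x_i^n\,H^0(X_i,L_i^{Nn})^U.$$
So $(X_1,L_1')$ and $(X_2,L_2')$ again have the same algebra of $U$-invariants. A set $I$
is relevant for it if and only if $I$ is relevant for $R$ and contains no special root.
For such $I$ the sections $x_i$ are $P_I$-semiinvariant, so the displayed equality also
holds with $U_I$ in place of $U$. Thus the new laws agree on $U_I$-invariants, and Theorem
\ref{Thm:glue} applies to $(X_i,L_i')$. This proves Theorem \ref{Thm:1}(2), with the
perturbations $L_i+\frac1ND_i$. Convex combinations of K\"ahler forms provide the required
path.

The moment polytope of $L_1'$ meets no wall attached to a special root. So if $L_1$ is
generic, then no special root is relevant for $R$, and Theorem \ref{Thm:glue} applies to
$(X_i,L_i)$ directly.
\end{proof}

\section{Tangent weights}\label{S:tangent}
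In this section and the next one $G$ has no simple factor of type $G_2$. For
$\gamma\in\Z_{\geqslant0}\Pi$ put $N(\gamma)=\Supp\gamma\setminus\Pi^a$. We use the
following part of the theorem of Avdeev and Cupit-Foutou.

\begin{Prop}[\cite{ACF}, Theorem 3.1]\label{Prop:ACF}
Let $R$ be the algebra of a finitely generated saturated monoid of dominant weights, and
let $\gamma\notin\Pi$ be a tangent weight. Then the cocycle of weight $\gamma$ is unique up
to a scalar, $\gamma\in\X$, and $(\gamma,N(\gamma))$ occurs in the table below. In the row
$A_1\times A_1$ the coroots $\alpha^\vee,\alpha'^\vee$ coincide on $\X$.
\end{Prop}

\begin{center}
\begin{tabular}{c|l|l|l}
class& support& $\gamma$& $N(\gamma)$\\ \hline
I& $A_1$& $2\alpha_1$& $\alpha_1$\\
I& $B_r,\ r\geqslant2$& $2\alpha_1+\ldots+2\alpha_r$& $\alpha_1$\\
I& $B_3$& $\alpha_1+2\alpha_2+3\alpha_3$& $\alpha_3$\\
I& $C_r,\ r\geqslant3$& $\alpha_1+2\alpha_2+\ldots+2\alpha_{r-1}+\alpha_r$& $\alpha_2$\\
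I& $D_r,\ r\geqslant3$& $2\alpha_1+\ldots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$& $\alpha_1$\\
I& $F_4$& $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$& $\alpha_4$\\
II& $A_1\times A_1$& $\alpha+\alpha'$& $\alpha,\alpha'$\\
II& $A_r,\ r\geqslant2$& $\alpha_1+\ldots+\alpha_r$& $\alpha_1,\alpha_r$\\
III& $B_r,\ r\geqslant2$& $\alpha_1+\ldots+\alpha_r$& $\alpha_1,\alpha_r$\\
III& $C_r,\ r\geqslant3$& $\alpha_1+2\alpha_2+\ldots+2\alpha_{r-1}+\alpha_r$& $\alpha_2,\alpha_1$
\end{tabular}
\end{center}
\medskip

We denote the roots in the last column by $\alpha$, or by $\alpha,\alpha'$ in the order
shown. In all rows $\langle\gamma,\alpha^\vee\rangle>0$. In class II we have
$\langle\gamma,\alpha'^\vee\rangle=\langle\gamma,\alpha^\vee\rangle$. In class III we have
$\langle\gamma,\alpha^\vee\rangle=1$ and $\langle\gamma,\alpha'^\vee\rangle=0$.

We now carry this description over to an arbitrary $R$.

\begin{Prop}\label{Prop:cocycle}
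Let $\gamma\notin\Pi$ be a tangent weight of $R$.
\begin{enumerate}
\item The assertions of Proposition \ref{Prop:ACF} about $\gamma$, $N(\gamma)$ and $\X$ hold.
If $\gamma=2\alpha$, then $\langle\lambda,\alpha^\vee\rangle\neq1$ for all
$\lambda\in\Gamma$.
\item There are $G$-maps $\kappa:V(\lambda)\otimes V(\mu)\to V(\lambda+\mu-\gamma)$ such
that every nonzero cocycle of weight $\gamma$ has the form
$$c(a\otimes v,b\otimes w)=sab\otimes\kappa(v,w)$$
for some $s\in\Frac R$ of weight $-\gamma$.
\item Every polar divisor of $s$ has the form $Y^\beta$ with $\beta\in N(\gamma)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Equip $A$ with the law $m_0$, and let $c\neq0$ be a cocycle of weight $\gamma$. Let $E$ be
obtained from $R$ by inverting all homogeneous elements. If $v\in V(\lambda)$ has weight
$\lambda-\delta$, we say that $a\otimes v$ has {\it depth} $\delta$. The projection
$\pi:A\to R$ to depth zero is an algebra homomorphism, and $\pi e_{-\beta}=0$ for
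$\beta\in\Pi$.

{\it Step 1.} By (\ref{eq:LST}), $A\otimes_RE=\C[U_{\Pi^a}]\otimes E$ is a polynomial ring
over $E$. The $R$-linear derivations $A\to E$ along $\pi$ have the basis $\pi e_\delta$,
where $\delta$ runs over the roots of $U_{\Pi^a}$. In this proof we put $e_\delta=0$ for
all other $\delta\in\Z\Pi\setminus(-\Pi)$. A derivation along $\pi$ that is supported in
one depth $\delta\neq0$ vanishes on $R$, so it is an $E$-multiple of $\pi e_\delta$.

Since $c(R,R)=0$ and polynomial rings have no nontrivial deformations, $\pi$ lifts to a
homomorphism $\pi+\epsilon\theta$ from $(A[\epsilon],m_0+\epsilon c)$ to $E[\epsilon]$.
This means that
\begin{equation}\label{eq:theta}
\pi c(x,y)=\theta(x)\pi(y)+\pi(x)\theta(y)-\theta(xy).
\end{equation}
Taking a homogeneous component, we may assume that $\theta$ is supported in depth $\gamma$
and maps $R_\lambda\otimes V(\lambda)$ to $E_{\lambda-\gamma}$. For $\beta\in\Pi$, the
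equivariance of $c$ and (\ref{eq:theta}) show that $\theta e_{-\beta}$ is a derivation along
$\pi$. It is supported in depth $\gamma-\beta\neq0$. Hence
\begin{equation}\label{eq:s}
\theta e_{-\beta}=s_\beta\,\pi e_{\gamma-\beta},\qquad s_\beta\in E_{-\gamma}.
\end{equation}
Vectors of nonzero depth are sums of vectors $e_{-\beta}x$. So (\ref{eq:s}) determines
$\theta$, and shows that $\theta(a\otimes v)/a$ does not depend on $a\in R_\lambda$. An
equivariant map $c$ is determined by $\pi c$. By (\ref{eq:theta}) we get
$c(a\otimes v,b\otimes w)=ab\,\tilde\kappa(v,w)$, where $\tilde\kappa$ takes values in
$E_{-\gamma}\otimes V(\lambda+\mu-\gamma)$ and vanishes unless $\lambda+\mu-\gamma\in\Gamma$.

{\it Step 2.} Suppose that $\gamma$ is a multiple of $\alpha\in\Pi$. By (\ref{eq:s}),
$\gamma=2\alpha$, $\alpha\notin\Pi^a$, and (2) holds with $s=s_\alpha$. If
$\langle|a|,\alpha^\vee\rangle=1$ for a homogeneous $a\in R$, then $e_{-\alpha}^2a=0$.
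Evaluating (\ref{eq:s}) at $e_{-\alpha}a$ gives $s_\alpha=0$, a contradiction.

Suppose that $\gamma$ is not a multiple of a simple root. Composing $\tilde\kappa$ with a
linear form on $E_{-\gamma}$, we get a cocycle for the monoid algebra $\C[\Gamma]$. We
claim that it extends to the monoid $\overline\Gamma$ of all dominant weights in $\X$.
Indeed, consider the corresponding deformation of $\bigoplus_{\lambda\in\Gamma}V(\lambda)$
and invert all $v_\lambda$. The resulting algebra is graded by $\X$, with $\epsilon$ of
degree $\gamma$. The Lie algebra of $G$ acts on it preserving degrees, and the highest
vectors are spanned by $v_\lambda,\epsilon v_\lambda$, $\lambda\in\X$. Let
$\lambda\in\overline\Gamma$, $\beta\in\Pi$ and $n=\langle\lambda,\beta^\vee\rangle+1$. If
$e_{-\beta}^nv_\lambda$ were nonzero, it would be a highest vector of degree $\lambda$ and
weight $\lambda-n\beta$, which forces $\gamma=n\beta$. So $v_\lambda$ generates
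$V(\lambda)$, and the locally finite part of our algebra is the required extension.

Proposition \ref{Prop:ACF} applied to $\overline\Gamma$ now gives (1). It also shows that
all linear forms yield multiples of one cocycle $\kappa$, which is (2).

{\it Step 3.} Suppose that a polar divisor $D$ of $s$ lies in no $Y^\beta$ with
$\beta\in N(\gamma)$. Choose a homogeneous $a\in R_\lambda$ not vanishing on $D$ such that
$\langle\lambda,\beta^\vee\rangle>0$ for all $\beta\in N(\gamma)$. Since $sa^n\notin R$ for
every $n$, the cocycle $c$ vanishes on the subalgebra
$C=\bigoplus_na^n\otimes V(n\lambda)$. So $\theta|_C$ is a derivation along $\pi$. By
(\ref{eq:LST}) for $C$, it is the restriction of a multiple of $\pi e_\gamma$. Subtracting
this multiple from $\theta$ preserves (\ref{eq:theta}), so we may assume $\theta|_C=0$.

If $e_{\gamma-\beta}\neq0$, then $\Supp(\gamma-\beta)$ meets $N(\gamma)$, and hence
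$\pi e_{\gamma-\beta}$ is nonzero on $C$. So (\ref{eq:s}) gives $\theta=0$ and $c=0$, a
contradiction. Thus $D\subset Y^\beta$ for some $\beta\in N(\gamma)$. As $Y^\beta$ is
irreducible and differs from $Y$, we get $D=Y^\beta$.
\end{proof}

Let $I(\gamma)$ be the set of simple roots orthogonal to all weights of
$R^{\Supp\gamma}$. Then $R^{I(\gamma)}=R^{\Supp\gamma}$, and $\Supp\sigma\subset I(\gamma)$
implies $I(\sigma)\subset I(\gamma)$.

\begin{Prop}\label{Prop:structure}
Let $\gamma$ be a tangent weight whose support contains no special root. Put
$I=I(\gamma)$.
\begin{enumerate}
\item The ratio of two nonzero cocycles of weight $\gamma$ is an element of $\Frac R^I$ of
weight zero.
\item The set $I$ contains no special root.
\item There is $\alpha\in\Supp\gamma$ such that $\alpha\notin I(\sigma)$ for every tangent
weight $\sigma\neq\gamma$ supported in $I$.
\end{enumerate}
\end{Prop}
\begin{proof}
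{\it Step 1.} Suppose $\gamma\notin\Pi$, and let $s$ be as in Proposition
\ref{Prop:cocycle}. Lemma \ref{Lem:free}(3) applied to $s$ shows that a root
$\beta\in N(\gamma)$ with $\langle\gamma,\beta^\vee\rangle>0$ is not free. So it is
divisorial. In class III the root $\alpha'$ is free or divisorial, and in both cases
$s\in\Frac R^{\alpha'}$ by Lemmas \ref{Lem:div} and \ref{Lem:free}. Note also that two
divisorial roots with $Y^\beta=Y^{\beta'}$ have positively proportional coroots on $\X$. In
particular, $Y^\alpha\neq Y^{\alpha'}$ in class III.

{\it Step 2.} Suppose $\gamma\in\Pi$. Then $\gamma$ is free by Lemma \ref{Lem:div}. Lemma
\ref{Lem:free} gives (1) and shows that $I=\{\gamma\}\cup\Pi^a$. This set has no divisorial
root and no other free root. So by Step 1 it supports no other tangent weight. In the rest
of the proof $\gamma\notin\Pi$, and $\alpha,\alpha'$ are as in the table.

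{\it Step 3.} Put $R'=R^{\alpha'}$ in class III, and $R'=R$ otherwise. We claim that for
every homogeneous $a\in R'$ there are a homogeneous $b\in R'$ and $n\geqslant0$ with
$abs^n\in R^I$.

It is enough to make $|ab|-n\gamma$ orthogonal to $N(\gamma)$, for then $abs^n$ has no poles
by Lemma \ref{Lem:div} and Proposition \ref{Prop:cocycle}(3). A power of $a$ can serve as
$b$, except in class II with $Y^\alpha\neq Y^{\alpha'}$. In that case there are homogeneous
elements in $R^\alpha\setminus R^{\alpha'}$ and in $R^{\alpha'}\setminus R^\alpha$, and we
take for $b$ a suitable monomial in them and $a$.

By Proposition \ref{Prop:cocycle}(2) and Step 1, the ratio of two cocycles is $a_2/a_1$,
where $a_1,a_2\in R'$ have the same weight. Multiplying both by $bs^n$ proves (1).

Let $\beta\in I\setminus\Supp\gamma$. Then
$\langle|ab|,\beta^\vee\rangle=n\langle\gamma,\beta^\vee\rangle\leqslant0$, so
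$R'\subset R^\beta$. In view of Lemma \ref{Lem:free}(2), either $\beta\in\Pi^a$, or $\gamma$
is of class III, the roots $\alpha',\beta$ are divisorial, and $Y^\beta=Y^{\alpha'}$. In
the latter case we call $\beta$ an {\it extra root} of $\gamma$. This proves (2). In both
cases $\langle\gamma,\beta^\vee\rangle=0$. So $\Supp\gamma$ is a union of connected
components of $I$.

{\it Step 4.} Let $\sigma\neq\gamma$ be a tangent weight supported in $I$, and assume
$\alpha\in I(\sigma)$. By (2), the previous steps apply to $\sigma$. As $\alpha$ is
divisorial, Step 2 shows that $\sigma\notin\Pi$. There are three cases.

{\it Case 1: $\alpha$ is an extra root of $\sigma$.} Then $\sigma$ is of class III, so
$\Supp\sigma$ is connected and $N(\sigma)=\{\beta,\beta'\}$ with $Y^\beta\neq Y^{\beta'}$. If
$\Supp\sigma\subset\Supp\gamma$, then $N(\gamma)$ contains the three roots
$\alpha,\beta,\beta'$, which is impossible. Otherwise $\beta,\beta'$ are both extra roots of
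$\gamma$, and $Y^\beta=Y^{\beta'}$, a contradiction.

{\it Case 2: $\alpha\in N(\sigma)\not\subset N(\gamma)$.} Then $\Supp\sigma$ is disconnected.
So $\sigma=\alpha+\beta$, where $\beta$ is an extra root of $\gamma$ and
$\alpha^\vee=\beta^\vee$ on $\X$. Hence $Y^\alpha=Y^\beta=Y^{\alpha'}$, contrary to Step 1.

{\it Case 3: $\alpha\in N(\sigma)\subset N(\gamma)$.} The support of $\sigma$ is the union of
the components of $N(\sigma)\cup\Pi^a$ that meet $N(\sigma)$. So, by the table, $N(\sigma)$
determines $\sigma$. Hence $N(\sigma)=\{\alpha\}$, $N(\gamma)=\{\alpha,\alpha'\}$, and
$\Supp\sigma=\Supp\gamma\setminus\{\alpha'\}$. This diagram has type $A$ with $\alpha$ at an
end, or type $C$ with $\alpha$ at the short end. The only such row in class I is
$\sigma=2\alpha$. Then $\Supp\gamma$ has type $A_1\times A_1$, $A_2$ or $B_2$. The first is
impossible, since $\alpha^\vee$ and $\alpha'^\vee$ differ on $2\alpha\in\X$. In the other
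two $\langle\gamma,\alpha^\vee\rangle=1$. So the element $u$ of Lemma \ref{Lem:div} has
$\langle|u|,\alpha^\vee\rangle=1$, contrary to Proposition \ref{Prop:cocycle}(1).
\end{proof}

\section{Equality of the laws on Levi subgroups}\label{S:equality}
Here we prove Theorem \ref{Thm:local}. By Proposition \ref{Prop:structure}, corresponding
components of $m_1$ and $m_2$ differ by a rational function on a reduced space. We show that
a zero of this function would split a component of the discriminant in a smooth family,
which Lemma \ref{Lem:Luna} forbids.

\begin{proof}[Proof of Theorem \ref{Thm:local}]
Let $\Sigma$ be the set of tangent weights whose support is relevant and contains no
special root.

{\it Step 1.} By Proposition \ref{Prop:structure}(3), no $\gamma\in\Sigma$ is a nonnegative
linear combination of other tangent weights. So, by Lemma \ref{Lem:order}(1),
$m_{i,\gamma}$ is a cocycle, and the elements $\gamma\in\Sigma$ with $m_{i,\gamma}\neq0$
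span distinct extremal rays of the cone of tails of $m_i$. By Proposition \ref{Prop:Knop}
they are linearly independent. Hence a rescaling can multiply these components by arbitrary
nonzero constants. In view of Lemma \ref{Lem:order}(2), it is enough to prove that
\begin{equation}\label{eq:goal}
m_{2,\gamma}\in\C^\times m_{1,\gamma}\quad\text{for all }\gamma\in\Sigma.
\end{equation}

We argue by induction on $\#I(\gamma)$. Put $I=I(\gamma)$ and $M=M_I$, and let $\alpha$ be
as in Proposition \ref{Prop:structure}(3). By symmetry we may assume $m_{1,\gamma}\neq0$.
Every other tangent weight $\sigma$ supported in $I$ lies in $\Sigma$ and has
$I(\sigma)\subsetneq I$. So after a rescaling, which does not change the discriminants,
\begin{equation}\label{eq:ind}
m_{1,\delta}=m_{2,\delta}\quad\text{whenever }\Supp\delta\subset I\setminus\{\alpha\}.
\end{equation}

We have $m_{2,\gamma}=t\,m_{1,\gamma}$, where $t=a_2/a_1$ and $a_1,a_2\in R^I$ lie in the same
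$R_\lambda$. Multiplying them by suitable elements of $R^I$, we may assume that $\lambda$ is
relevant and $\Pi_\lambda=I$. Then $t$ is a rational function on the normal variety
$Q=Q_\lambda$.

We will show that $t\neq0$ and that $t$ vanishes on no divisor of $Q$. By symmetry the same
then holds for $1/t$. As $Q$ is projective over $\Spec R_0$, both $t$ and $1/t$ are then
integral over $R_0$. So they lie in $R_0$, and $t$ is constant, which is (\ref{eq:goal}).

{\it Step 2.} Suppose that $t=0$, or that $t\neq0$ vanishes on a prime divisor $D\subset Q$.
Choose a homogeneous $f\in R_{n\lambda}$, $n>0$, such that $t$ is regular on $Q_f$ and, in
the second case, $Q_f$ meets $D$. Let $Z_1,Z_2$ be the varieties $Z_f$ of (\ref{eq:LST}) for
$m_1,m_2$. They are smooth affine $M$-varieties with quotient $Q_f$, and they are given by
laws on $R_f$. The roots in $I$ have the same types for $R_f$ as for $R$, so Proposition
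\ref{Prop:structure} applies to $M$, $R_f$ and $\gamma$.

Let $\ell(\delta)$ be the coefficient of $\alpha$ in $\delta$ divided by its coefficient in
$\gamma$. This is a nonnegative integer for every tail of $Z_1$. For $h\in\C[Q_f]$ consider
the law
$$m(h)=\sum_{\Supp\delta\subset I}h^{\ell(\delta)}m_{1,\delta}$$
on $R_f$. The laws $m(t)$ and $m_2$ agree in weight $\gamma$. All other tangent weights of
$R_f$ are supported in $I\setminus\{\alpha\}$, where the two laws agree by (\ref{eq:ind}).
So $m(t)$ is the law of $Z_2$.

Let $\tau$ be a variable. The law $m(t+\tau)$ on $R_f[\tau]$ defines an affine $M$-variety
$\mathcal Z$, flat over $\C$, with zero fiber $Z_2$ and quotient $Q_f\times\C$. Call a fiber
of a quotient morphism {\it degenerate} if none of its tails involves $\alpha$. If
$t(q)+\tau=0$, then the fiber of $\mathcal Z$ over $(q,\tau)$ is degenerate. Otherwise it is
isomorphic to the fiber of $Z_1$ over $q$. The general fiber $F$ of $Z_1$ is not degenerate,
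because $m_{1,\gamma}\neq0$.

{\it Step 3.} Suppose $t=0$. Then all fibers of $Z_2$ are degenerate. By Lemma
\ref{Lem:Luna}(2), so are all fibers of $\mathcal Z$ near $\tau=0$. But the general fiber of
$\mathcal Z$ is $F$, a contradiction.

Suppose now that $t\neq0$ vanishes on $D$. Then $F$ is also the general fiber of $Z_2$. Let
$\Delta_i\subset Q_f$ be the complement of the principal stratum of $Z_i$. By Lemma
\ref{Lem:Luna}(1) and Step 2, the set of points over which the fiber of $\mathcal Z$ is not
isomorphic to $F$ equals
$$\mathcal E=(\Delta_1\times\C)\cup\{t+\tau=0\}.$$
Setting $\tau=0$, we see that $D\cap Q_f\subset\Delta_2$. Since the discriminants coincide,
$D\cap Q_f\subset\Delta_1$ as well. Let $q$ be a general point of $D$. Then $\Delta_2$ is
smooth at $q$, so $\mathcal E$ is smooth at $(q,0)$ by Lemma \ref{Lem:Luna}(2). But
$\mathcal E$ contains two distinct hypersurfaces through this point, namely $D\times\C$ and
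$\{t+\tau=0\}$. This contradiction completes the proof.
\end{proof}

\section{Hamiltonian structures}\label{S:hamiltonian}
It remains to prove Theorem \ref{Thm:glue}. The laws $c\cdot m$ degenerate a variety to its
horospherical contraction, which is usually singular (see \cite{HMM} for the symplectic
geometry of this degeneration). We avoid the singularities by letting $c$ depend on the
value of the moment map.

Let $\P$ be the projectivization of a finite dimensional $G$-module, with a $K$-invariant
Fubini--Study form $\omega$ and moment map $\mu$. Let $\psi(x)$ be the dominant point of
$K\mu(x)$. With a suitable normalization, the theorem of Mumford and Brion, \cite{Brion},
says the following. For a closed $G$-subvariety $Z\subset\P$, the set $\psi(Z)$ is a rational
polytope. Its rational points are the $\nu/n$ such that $V(\nu)$ occurs in degree $n>0$ in
the homogeneous coordinate ring of $Z$.

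\begin{Lem}\label{Lem:twist}
Let $X_c\subset\P$, $c\in\C^r$, be a flat family of closed $G$-subvarieties. Let
$\rho_t:\mathfrak k^*\to\C^r$, $t\in[0,1]$, be a smooth family of smooth $K$-invariant maps.
Put
$$\mathcal M_t=\{x\in\P\mid x\in X_{\rho_t(\mu(x))}\}.$$
Suppose that every $x\in\mathcal M_t$ is a smooth point of $X_{\rho_t(\mu(x))}$. Then the
$\mathcal M_t$ are compact symplectic submanifolds of $\P$, and they are isomorphic to each
other as Hamiltonian $K$-manifolds.
\end{Lem}
\begin{proof}
Fix $x\in\mathcal M_t$ and put $\varphi=\rho_t\circ\mu$. Put $V=T_xX_{\varphi(x)}$, so that
$T_x\P=V\oplus V^\omega$. The family is smooth over $\C^r$ at $(x,\varphi(x))$. So near this
point it is defined by equations $F(y,c)=0$, where $d_yF$ is surjective with kernel $V$. Then
$\mathcal M_t$ is defined by $F(y,\varphi(y))=0$.

Since $\mathfrak kx\subset V$, the differentials $d\mu$ and $d\varphi$ vanish on $V^\omega$.
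Hence the differential of $F(y,\varphi(y))$ is bijective on $V^\omega$. So $\mathcal M_t$ is a
submanifold at $x$, and $T_x\mathcal M_t$ is the graph of a linear map $j:V\to V^\omega$ that
vanishes on $V\cap\ker d\varphi$.

Let $v_1,\ldots,v_{2r}$ be the values at $x$ of the Hamiltonian vector fields of the real
components $\varphi_i$ of $\varphi$. As $\varphi$ factors through $\mu$, we have
$v_i\in\mathfrak kx\subset V$. As $\varphi$ is invariant, $j(v_i)=0$. Suppose that $u+j(u)$
lies in the kernel of $\omega$ on $T_x\mathcal M_t$. Pairing it with $v_i$ gives
$d\varphi_i(u)=0$, so $j(u)=0$. Then $u$ lies in the kernel of $\omega|_V$, and $u=0$. Thus
$\mathcal M_t$ is symplectic.

The same equations show that $\{(x,t)\mid x\in\mathcal M_t\}$ is a compact manifold which is
submersive over $[0,1]$. Averaging a lift of $\partial/\partial t$ over $K$, we get a smooth
family of equivariant embeddings $\iota_t:\mathcal M_0\to\P$ with images $\mathcal M_t$. The
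derivative of $\iota_t^*(\omega+\mu)$ in $t$ is the equivariant differential of an invariant
$1$-form. So Moser's method gives equivariant symplectomorphisms
$\mathcal M_0\to\mathcal M_t$ that preserve $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:glue}]
{\it Step 1.} Replacing $L_1,L_2$ by a common power, we may assume that $R$ is generated in
degree one. Since $R$ generates $A$ as a $G$-module, $A$ is then generated in degree one for
every law. So the laws $c\cdot m_i$, $c\in\C^\Pi$, define two flat families of subvarieties
$X_{i,c}$ of one projective space $\P$. All of them have the same moment polytope
$\mathcal P$. A set $I\subset\Pi$ is relevant if and only if it is orthogonal to a point of
$\mathcal P$.

By compactness there is $\varepsilon>0$ such that the set
$\{\alpha\in\Pi\mid\langle\xi,\alpha^\vee\rangle\leqslant\varepsilon\}$ is relevant for every
$\xi\in\mathcal P$. For $\alpha\in\Pi$ choose a smooth $K$-invariant function $c_\alpha$ on
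$\mathfrak k^*$ such that, for dominant $\xi$,
$$c_\alpha(\xi)=1\text{ if }\langle\xi,\alpha^\vee\rangle=0,\qquad
c_\alpha(\xi)=0\text{ if }\langle\xi,\alpha^\vee\rangle\geqslant\varepsilon.$$
Put $\rho_t=(1-t+tc_\alpha)_{\alpha\in\Pi}$. Let $\mathcal M_{i,t}$ be the sets of Lemma
\ref{Lem:twist} for the family $X_{i,c}$.

{\it Step 2.} Let us verify the smoothness hypothesis of the lemma. Take
$x\in\mathcal M_{i,t}$, and put $\xi=\psi(x)$ and $c=\rho_t(\xi)$. We have
$\xi\in\psi(\overline{Gx})$. Choosing a rational point of this polytope close to $\xi$, we
find a homogeneous $f\in R$ of positive degree that does not vanish identically on $Gx$ and
satisfies $I:=\Pi_{|f|}\subset\Pi_\xi$. The coordinates of $c$ indexed by $I$ equal $1$. So
the laws $c\cdot m_i$ and $m_i$ agree on $A^{U_I}$. By (\ref{eq:LST}), the open subset
$\{f\neq0\}$ of $X_{i,c}$ is isomorphic to an open subset of $X_i$, and is therefore smooth.
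It meets $Gx$, so $X_{i,c}$ is smooth at $x$.

{\it Step 3.} By Lemma \ref{Lem:twist}, the Hamiltonian manifold $X_i=\mathcal M_{i,0}$ is
isomorphic to $\mathcal M_{i,1}$. Let $x$ lie in $\mathcal M_{1,1}$ or in $\mathcal M_{2,1}$.
Then $\psi(x)\in\mathcal P$, so the nonzero coordinates of $c=\rho_1(\mu(x))$ are indexed by
a relevant set. By hypothesis $c\cdot m_1=c\cdot m_2$, that is, $X_{1,c}=X_{2,c}$. Hence
$\mathcal M_{1,1}=\mathcal M_{2,1}$.
\end{proof}

\end{document}
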